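\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\Sq}{\mathcal S}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}

\title{On the least value of $\sigma$ or $\phi$\\ with a given multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge2$, each of the equations $\sigma(x)=m$ and $\phi(x)=m$ has exactly $k$ solutions for a suitable $m$. The known proofs of these two conjectures of Sierpi\'nski produce numbers $m$ that are at least exponentially large in $k$. We show that in both cases one can take $m\le\exp\{(\log k)^{5+o(1)}\}$. In a corresponding range of $k$, we show that $X^{1-o(1)}$ numbers $m\le X$ have multiplicity $k$.
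\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary 11A25, 11N64; Secondary 11N36.

\section{Introduction}

Write $A(m)$ and $B(m)$ for the number of preimages of $m$ under Euler's function $\phi$ and under the sum of divisors function $\sigma$. Sierpi\'nski conjectured that $A$ takes every value $k\ge2$ and that $B$ takes every value $k\ge1$, and Schinzel [Sc] derived both statements from his Hypothesis H. Ford and Konyagin [FK] gave an unconditional proof for $B$, and for $A$ when $k$ is even. Ford [F2] then settled the odd case. By [F1], each fixed $k\ge2$ is even the multiplicity of a positive proportion of all totients.

These theorems do not say how soon the multiplicity $k$ appears. The number with $B(m)=k$ constructed in [FK] has at least $2k$ prime factors exceeding $2^k$. The induction in [F2] takes about $k/2$ steps, each of which multiplies $m$ by a new large factor. Large multiplicities do appear early: Erd\H os [E] proved that $A(m)>m^c$ infinitely often for some $c>0$, and the recent preprint [O] obtains this for every $c<1$. Those results, however, do not prescribe the multiplicity. We know of no earlier bound for the least $m$ of multiplicity $k$ that is subexponential in $k$, and we prove one that is quasi-polynomial.

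\begin{theorem}
There is an absolute constant $C$ such that, for every $k\ge3$, each of the equations $B(m)=k$ and $A(m)=k$ has a solution with
\[
m\le\exp\{C(\log k)^5(\log\log k)^4\}.
\]
\end{theorem}

This is a consequence of a lower bound that is uniform in $k$.

\begin{theorem}
There is an absolute constant $\kappa>0$ with the following property. If $X$ is sufficiently large and
\[
1\le k\le\exp\{\kappa(\log X)^{1/5}(\log\log X)^{-4/5}\},
\]
then at least $X^{1-1/\log\log X}$ numbers $m\le X$ satisfy $B(m)=k$. If $k\ge2$, the same is true for $A(m)=k$.
\end{theorem}

Since $B(m)\le m$ and $A(m)\le m^{1+o(1)}$, the least solution $m_k$ of either equation satisfies
\[
1+o(1)\le\frac{\log\log m_k}{\log\log k}\le5+o(1).
\]
Thus Theorem 1 determines the order of $\log\log m_k$. It is natural to expect that $m_k\le k^{O(1)}$, but we have not been able to prove this. For $\sigma$, no exponent below $2$ can hold for all large $k$, because $\sum_{m\le X}B(m)\le X$.

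From [FK] we take the idea of arranging that the preimages of $m$ correspond to the perfect matchings of a graph whose edges are primes $2pu\pm1$, where $p$ is prime and $u$ is an almost prime. Our graph has only $O(\log k)$ vertices. Even so, $m$ has more than a fixed power of $k$ divisors $d$, and nearly all the numbers $d\pm1$ must be composite. Treating them one at a time, as in [FK], would make $\log m$ at least a power of $k$. Congruences can be used to force compositeness, as in the conditional arguments of [F2, \S1] and [CCS], but the sieve does not let us prescribe the residues of the prime factors of $u$.

We therefore choose the modulus after the primes. For a typical edge, all the other relevant monomials in $2$, $p$ and the prime factors of $u$ acquire a fairly small prime factor when shifted by $\pm1$. By the pigeonhole principle, many edges share these small primes and are congruent modulo their product. We build the whole graph from such edges by dependent random choice (see [FS]). Only $O(\log^3k)$ divisors then remain, and further congruences dispose of them. Like [F2], we use Chen's method [C]. We do not use the results of [FK] or [F2].

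\section{Preliminary lemmas}

We treat the two functions together. Let $(f,a,R)$ be $(\phi,1,A)$ or $(\sigma,-1,B)$, so that $f(p)=p-a$ for primes $p$. Put $R(v)=0$ if $v$ is not an integer. The letters $p,q,\ell,\pi$ denote primes, and $P^-(v)$ is the least prime factor of $v$. The parameter $y$ is large, and $L=\log y$. Implied constants are absolute unless a subscript indicates otherwise.

We begin with the combinatorial part of the construction. A bipartite graph is regarded as a set of pairs $(i,j)$, where $i$ is a left vertex and $j$ is a right vertex. The first lemma is an instance of the standard passage from paths to matchings (cf.\ [V]).

\begin{lemma}
For every $n\ge1$ there is a bipartite graph $H\subseteq\{1,\dots,N\}^2$ with $N\ll\log 2n$ and all degrees between $1$ and $5$, which has exactly $n$ perfect matchings. Exactly one of them contains $(1,1)$.
\end{lemma}

\begin{proof}
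For $n=1$ take a single edge. For $n\ge2$ we form a sequence $n_0,\dots,n_N$ with $n_0=1$ and
\[
n_j=\sum_{i\in I_j}n_i,\qquad \emptyset\ne I_j\subseteq\{j-4,\dots,j-1\}\qquad(1\le j\le N).
\]
Start with $1,1$. A sequence ending in $1,b$ can be continued by $b,2b,1$ and then by either $2b$ or $2b+1$. Following the binary digits of $n-1$, we reach a sequence ending in $1,n-1$. Append the sum of these two terms.

Take left vertices $0,\dots,N-1$ and right vertices $1,\dots,N$, and join $i$ to $j$ if $i\in I_j$ or $i=j$. Let $H_j$ be the subgraph induced by the left vertices $<j$ and the right vertices $\le j$. In a perfect matching of $H_j$, the right vertex $j$ is matched with some $i\in I_j$. The left vertices $j-1,j-2,\dots,i+1$ must then, in turn, be matched with the right vertices of the same number. What remains is $H_i$. By induction, $H_j$ has $n_j$ perfect matchings. The edge $(N-2,N)$ lies in exactly $n_{N-2}=1$ of those of $H_N$. Renumber the vertices so that this edge becomes $(1,1)$.
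\end{proof}

Let $H^*=H\cup\{(0,0),(0,1),(1,0)\}$. Given two numbers $c_0,c_1$, each twice a power of $3$, we weight the edges of $H^*$ by
\[
c_{00}=c_0,\qquad c_{10}=c_1,\qquad c_{ij}=2\quad(j\ge1).
\]
The two special weights will produce the odd values of $A$.

\begin{lemma}
Let $r$ be a positive integer and $m_0=2^Nc_0r$. Let $p_0,\dots,p_N$ be primes and $u_0,\dots,u_N$ integers greater than $1$. Put $t=\prod_ip_iu_i$ and $m=m_0t$, and assume that $P^-(t)>m_0+1$. Call a divisor $d$ of $m$ \emph{large} if $\gcd(d,t)>1$. Assume also that
\begin{itemize}
\item[\rm(i)] for each $(i,j)\in H^*$, the number $c_{ij}p_iu_j+a$ is a prime not dividing $t$;
\item[\rm(ii)] $t$ is squarefree, and no large divisor has the form $\sigma(\pi^b)$ with $b\ge2$;
\item[\rm(iii)] for each large divisor $d$, either $d+a$ is listed in {\rm(i)} or it is composite.
\end{itemize}
Then $R(m)=nR(r)+R(rc_0/c_1)$.
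\end{lemma}

\begin{proof}
Let $f(x)=m$, and consider a prime power $\pi^b\,\|\,x$ for which $f(\pi^b)$ is large. If $f=\sigma$, then $b=1$ by (ii), and $\pi$ is listed in (i) by (iii). If $f=\phi$, then $\pi-1$ is large, since otherwise $\pi\le m_0+1$ and $\phi(\pi^b)$ is coprime to $t$. So $\pi$ is again listed in (i). It does not divide $m$, whence $b=1$.

Each prime factor of $t$ divides $m$ exactly once. Hence the edges belonging to these primes $\pi$ form a perfect matching of $H^*$. If $W$ is the product of its weights, then $x=x'\prod\pi$ with $f(x')=m_0/W$. Conversely, every perfect matching and every such $x'$ give a solution, because the prime factors of $x'$ are at most $m_0+1$. These solutions are distinct.

There are $n$ perfect matchings of $H^*$ containing $(0,0)$, and they have $W=2^Nc_0$. Any other one contains $(0,1)$ and $(1,0)$, and so corresponds to a perfect matching of $H$ containing $(1,1)$. There is one of these, and it has $W=2^Nc_1$.
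\end{proof}

The primes in (i) come from a version of Chen's theorem with a large coefficient. The proof is Chen's [C], and we go through it to check the uniformity. For a constant $K\ge100$ put $U=y^K$. Let $\UU$ be the set of $u\in(U,2U]$ that are primes or products of two primes and satisfy $P^-(u)\ge U^{1/8}$.

\begin{lemma}
If the absolute constant $K$ is large enough, the following holds. Let $c=2\cdot3^j$ and $y\ge y_0(j)$. For all but $O_j(y/L^2)$ primes $p\in(y,2y]$,
\[
\#\{u\in\UU: cpu+a\text{ is prime}\}\gg U/L^2,
\]
where the implied constant does not depend on $j$.
\end{lemma}

\begin{proof}
Put $z=U^{1/8}$, $w=(2U)^{1/3}$ and $Y=U^{1/2}/y$. Let $\mathcal A$ be the set of $u\in(U,2U]$ with $cpu+a$ prime. Let $\mathcal T$ be the set of products $q_1q_2q_3\in(U,2U]$ with $z\le q_1<w\le q_2<q_3$. Define
\begin{gather*}
S_1=\#\{u\in\mathcal A:P^-(u)\ge z\},\qquad S_3=|\mathcal A\cap\mathcal T|,\\
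S_2=\sum_{z\le q<w}\#\{u\in\mathcal A:q\mid u,\ P^-(u)\ge z\}.
\end{gather*}
A squarefree $u$ counted by $S_1$ with at least three prime factors either has at least two of them below $w$, or has one and lies in $\mathcal T$. The number we seek is therefore at least
\begin{equation}\label{chen}
S_1-\tfrac12S_2-\tfrac12S_3-O(U/z).
\end{equation}

Recall the linear sieve [FI, Chapter 12]. Suppose a sequence has approximate size $W$, a density function $g$ of dimension one, and remainders $r_d$. The number of its terms with no prime factor below $v$ is at most, respectively at least,
\[
W\prod_{\ell<v}(1-g(\ell))\,\bigl(\Phi^\pm(s)+o(1)\bigr)\pm\sum_d|r_d|.
\]
Here $d\le v^s$ runs over products of distinct primes below $v$, and
\[
\Phi^+(s)=\frac{2e^\gamma}s\quad(1\le s\le3),\qquad
\Phi^-(s)=\frac{2e^\gamma\log(s-1)}s\quad(2\le s\le4).
\]

For $\mathcal A$ we have $g(d)=\phi(cp)/\phi(cpd)$ and $W\sim cpU/(\phi(cp)\log pU)$. The remainder $r_d$ is the error in a count of primes $\equiv a\pmod{cpd}$ of size $O_j(yU)$. For $d\le Y$ these moduli are at most $2cU^{1/2}$, and each arises from at most $K$ pairs $(p,d)$. The Bombieri--Vinogradov theorem gives $\sum_p\sum_{d\le Y}|r_d|\ll_{j,K}yU/L^{10}$. Thus $\sum_{d\le Y}|r_d|\le U/L^8$ for all but $O_{j,K}(y/L^2)$ primes $p$. For the remaining $p$, put
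\[
T=\frac{e^\gamma U}{2\log U}\prod_{\ell<z,\ \ell\nmid cp}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac U{\log^2U}.
\]
We sieve with level $Y$ in $S_1$ and level $Y/q$ in the terms of $S_2$. For large $y$ this gives
\begin{align*}
S_1&\ge(\log3+O(1/K))T,\\
S_2&\le\Bigl(\int_{1/8}^{1/3}\frac{d\beta}{\beta(1-2\beta)}+O(1/K)\Bigr)T=(\log6+O(1/K))T.
\end{align*}

By the prime number theorem, $|\mathcal T|\sim\Theta U/\log U$, where
\[
\Theta=\int_{1/8}^{1/3}\frac{\log(2-3\beta)}{\beta(1-\beta)}\,d\beta<0.37.
\]
The bilinear form of the Bombieri--Vinogradov theorem ([IK, Theorem 17.4], applied to $q_1$ and $q_2q_3$ in short ranges) gives the usual estimate
\[
\sum_{d\le Y}\max_{\gcd(b,d)=1}\Bigl|\#\{u\in\mathcal T:u\equiv b\ (\mathrm{mod}\ d)\}-\frac{|\mathcal T|}{\phi(d)}\Bigr|\ll_K\frac U{L^8}.
\]
Because of the maximum over $b$, it bounds the remainders for the sequence $cpu+a$ ($u\in\mathcal T$) for every $p$. Sieving this sequence by the primes $\ell<Y^{1/2}$, $\ell\nmid cp$, with $s=2$, we get $S_3\le(\Theta+O(1/K))T$. Since $\log3-\frac12\log6-\frac12\Theta>0.01$, the lemma follows from \eqref{chen}.
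\end{proof}

We fix such a $K$ from now on. The next three lemmas lead to an upper bound sieve for shifted monomials. A \emph{box} is the set of integer points in a product of $D\le6$ intervals, each of the form $(y',2y']$ with $y'\ge y$.

\begin{lemma}
Let $\BB$ be a box. For each of finitely many primes $\ell$, delete from $\BB$ a proportion $\delta(\ell)$ of the $\ell^D$ residue classes modulo $\ell$. If $\sum\delta(\ell)\log\ell\le L/4$, then $O\bigl(|\BB|\exp\{-\sum\delta(\ell)\}\bigr)$ points remain.
\end{lemma}

\begin{proof}
We may assume that each $\delta(\ell)<1$, and we put $\delta(\ell)=0$ for all other primes. Cover $\BB$ by $O(|\BB|/y^D)$ cubes of side $y$. By the large sieve in $\mathbb Z^D$ [Se2, Chapter 12], each cube retains $O(y^D/G)$ points, where
\[
G=\sum_{\substack{d\le\sqrt y\\ d\text{ squarefree}}}\ \prod_{\ell\mid d}\frac{\delta(\ell)}{1-\delta(\ell)}.
\]
Form a random product by including each $\ell$ independently with probability $\delta(\ell)$. The probability that it is at most $\sqrt y$ equals $G\prod(1-\delta(\ell))$, and this is at least $\frac12$ by Markov's inequality.
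\end{proof}

\begin{lemma}
Let $b=2^i3^j$ and $h\ge1$, and let $g$ be an irreducible factor of $bT^h+a$ in $\mathbb Z[T]$. Let $\rho(\ell)$ be the number of roots of $g$ modulo $\ell$. There is an absolute constant $C_0$ such that, if $z\ge w$ and $\log w\ge C_0h^2\log2h$, then
\[
\sum_{w<\ell\le z}\frac{\rho(\ell)}\ell=\log\frac{\log z}{\log w}+O(1),\qquad
\sum_{w<\ell\le z}\frac{\rho(\ell)\log\ell}\ell\ll\log z.
\]
\end{lemma}

\begin{proof}
If $g$ is linear, these are Mertens' estimates. Otherwise let $E$ be the splitting field of $g$, with degree $n_E\le h^2$ and absolute discriminant $D_E$. It is unramified at the primes not dividing $6h$, so $\log D_E\le n_E\log(6hn_E)$ by [Se1, Proposition 6]. With $\lambda=h^2\log2h$ we thus have
\[
\lambda_E:=\log(D_En_E^{n_E})\ll\lambda.
\]
By Stark [St, Lemma 3 and Theorem 3], a real zero $\beta\ge1-1/(4\log D_E)$ of $\zeta_E$ is a zero of the zeta function of a quadratic subfield. That field has discriminant $O(h)$, so $1-\beta\gg1/h$ by the classical effective bound. In every case, a real zero $\beta$ of $\zeta_E$ satisfies $1-\beta\gg1/\lambda$.

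Thorner and Zaman [TZ, Theorem 1.1] show that, if $(\log v)/\lambda_E$ exceeds an absolute constant, the number of unramified primes $\ell\le v$ with a given Frobenius class $\mathcal C$ is
\[
\frac{|\mathcal C|}{n_E}\bigl(\Li(v)\pm\Li(v^\beta)\bigr)
\Bigl(1+O\bigl(e^{-c(\log v)/\lambda_E}+e^{-c\sqrt{(\log v)/n_E}}\bigr)\Bigr).
\]
Here $c>0$ is absolute, and the term $\Li(v^\beta)$ occurs only if $\zeta_E$ has an exceptional zero $\beta$. For $v\ge w$ this count is $\frac{|\mathcal C|}{n_E}\Li(v)(1+O(\lambda/\log v))$.

When $\ell\nmid6h$, $\rho(\ell)$ is the number of roots of $g$ fixed by a Frobenius element at $\ell$. The Galois group is transitive on the roots, so its elements fix one root on average. Hence
\[
\sum_{w<\ell\le v}\rho(\ell)=\Li(v)-\Li(w)+O(\lambda v/\log^2v)\qquad(v\ge w),
\]
and partial summation finishes the proof.
\end{proof}

By a \emph{monomial} we mean a nonconstant monomial in the coordinates of a box, with a coefficient of the form $2^i3^j$. Its \emph{index} is the greatest common divisor of its exponents.

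\begin{lemma}
Let $\BB\subset\mathbb Z^D$ be a box, and let $M_1,\dots,M_4$ be monomials with distinct exponent vectors in $\{0,1\}^D$. Let $\mathcal R$ be the set of points of $\BB$ at which no coordinate and no $M_i+a$ has a prime factor $\le y$.
\begin{itemize}
\item[\rm(a)] We have $|\mathcal R|\ll|\BB|/L^{D+4}$.
\item[\rm(b)] Let $M$ be a monomial of index $h$, different from $M_1,\dots,M_4$. Assume that all five monomials have exponents at most $L$ and coefficients at most $y$. For $1\le\tau\le L$, the number of points of $\mathcal R$ with $\log P^-(M+a)>\tau$ is
\[
\ll\frac{h^2\log L}{\tau}\cdot\frac{|\BB|}{L^{D+4}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell>3$. On $(\mathbb F_\ell^*)^D$, a monomial of index $1$ takes every nonzero value equally often. Two monomials whose exponent vectors have a nonzero $2\times2$ minor $\Delta$ take a given pair of values on a proportion at most $|\Delta|/(\ell-1)^2$ of the points. Indeed, the corresponding endomorphism of $(\mathbb F_\ell^*)^2$ has a kernel of order at most $|\Delta|$.

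Let $\eta$ be a small absolute constant. For $3<\ell\le y^\eta$, delete the classes in which a coordinate or some $M_i+a$ vanishes. Then $\delta(\ell)=(D+4)/\ell+O(1/\ell^2)$, and Lemma 4 gives (a).

For (b), write $M=bT^h$, where $T$ is a monomial with coefficient $1$ and index $1$. At most one $M_i$ is of the form $b_iT$. Choose an irreducible factor $g$ of $bT^h+a$, subject to $g(-a/b_i)\ne0$ if there is such an $i$. This is possible because $bT^h+a$ has no repeated root and $M\ne M_i$. In that case $g(T)$ and $M_i+a$ have a common zero modulo $\ell$ only if $\ell$ divides the nonzero integer $b_i^{\deg g}g(-a/b_i)$. The roots of $g$ have modulus at most $1$, so this integer is at most $b(2b_i)^h$ in absolute value. It therefore has $O(L^2)$ prime factors, which we call exceptional.

Put $z=\min(e^\tau,y^\eta)$ and $\log w=C_1h^2\log L$, where $C_1$ is a large absolute constant. As $\log z\ge\eta\tau$, the claim follows from (a) if $z\le w$. Otherwise, for $w<\ell\le z$, delete in addition the classes with $g(T)\equiv0\pmod\ell$. This increases $\delta(\ell)$ by at most $\rho(\ell)/(\ell-1)$. Since $\rho(\ell)$ and the relevant minors are at most $L$, the increase equals
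\[
\rho(\ell)/\ell+O(L^2/\ell^2),
\]
with a further error $O(1/\ell)$ if $\ell$ is exceptional. These errors sum to $O(1)$, because $w\ge L^2$. By Lemma 5, the hypothesis of Lemma 4 holds if $\eta$ is small enough, and the bound in (a) improves by a factor $O(\log w/\log z)$.
\end{proof}

The last lemma of this section handles a divisor that contains two independent primes.

\begin{lemma}
Let $Z=\exp\{L/(10\log L)\}$. For $i=1,2$ let $y_i\ge y$, and let $\xi_i$ be a random prime in $(y_i,2y_i]$ that takes no value with probability greater than $Z/y_i$. Assume that $\xi_1,\xi_2$ are independent, and that the integer $b$ has no prime factor in $(3,L]$. Then some prime $\ell\le L$ divides $b\xi_1\xi_2+a$ with probability at least $L^{-4}$.
\end{lemma}

\begin{proof}
Let $\ell$ run over the primes in $(3,L/2]$. Their number is $s\sim L/(2\log L)$, and their product is at most $y$. Call a class modulo $\ell$ \emph{heavy} for $\xi_i$ if it contains $\xi_i$ with probability at least $L^{-2}$, and let $h_i(\ell)$ be the number of such classes. With probability at least $\frac12$, $\xi_i$ lies in a heavy class for every $\ell$. By the Chinese remainder theorem,
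\begin{equation}\label{heavy}
\frac12\le2Z\prod_\ell\frac{h_i(\ell)}\ell\qquad(i=1,2).
\end{equation}
If the conclusion fails, the permutation $v\mapsto-a/(bv)$ of $\mathbb F_\ell^*$ sends no heavy class for $\xi_1$ to a heavy class for $\xi_2$. Then $h_1(\ell)+h_2(\ell)<\ell$, so $h_1(\ell)h_2(\ell)<\ell^2/4$ for every $\ell$. Multiplying the two inequalities \eqref{heavy} gives $4^s\le16Z^2$, which is false for large $y$.
\end{proof}

\section{The main argument}

Let $n\ge1$, and let $H$ and $N$ be given by Lemma 1. Until the end of Lemma 12 we assume that
\begin{equation}\label{size}
\Lambda:=N^4(\log L)^3\le\frac{\eps L}{\log L},
\end{equation}
where $\eps$ is a sufficiently small absolute constant. Implied constants do not depend on $\eps$.

We first find many copies of the $4$-cycle of $H^*$ on the vertices numbered $0$ and $1$. Let $I$ be the set of integers in $(y,2y]$. We work in a box
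\[
\BB=I\times\BB_1\times I\times\BB_0\subset\mathbb Z^D,
\]
where $\BB_0$ and $\BB_1$ are boxes of dimension $1$ or $2$. If $\uu$ is a point of $\BB_0$ or $\BB_1$, then $u$ denotes the product of its coordinates. Call $(p_1,\uu_1,p_0,\uu_0)\in\BB$ a \emph{cycle} if its coordinates are prime, $u_0,u_1\in\UU$, and each of the monomials
\begin{equation}\label{four}
2p_1u_1,\qquad2p_0u_1,\qquad c_1p_1u_0,\qquad c_0p_0u_0
\end{equation}
becomes a prime when $a$ is added.

\begin{lemma}
One can choose $c_0<c_1\ll1$, each twice a power of $3$, and a box $\BB$ as above with $|\BB_0|\asymp|\BB_1|\asymp U$, so that $2c_1/c_0+1$ is composite and $\BB$ contains $\gg|\BB|/L^{D+4}$ cycles.
\end{lemma}

\begin{proof}
There is a fixed sequence $0=j_1<j_2<\cdots$ such that $2\cdot3^{j_s-j_i}+1$ is composite whenever $i<s$. Indeed, given $j_1,\dots,j_s$, take a prime factor $\ell_i$ of $2\cdot3^{j_s+1-j_i}+1$ for each $i\le s$, and put $j_{s+1}=j_s+1+\prod_i(\ell_i-1)$.

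Write $b_s=2\cdot3^{j_s}$. For $u,v\in\UU$, let $G_s(u,v)$ be the number of primes $p\in I$ for which $2pu+a$ and $b_spv+a$ are both prime. Let $J$ be a constant and $s\le J$. For $y$ large in terms of $J$, Lemma 3 and Lemma 6(a) with $D=4$ give
\[
\sum_{u,v}G_s(u,v)\gg\frac{yU^2}{L^5},\qquad
\sum_{u,v}G_s(u,v)^2\ll\frac{y^2U^2}{L^8},
\]
with constants independent of $s$ and $J$. Since $|\UU|\ll U/L$, the Cauchy--Schwarz inequality yields
\[
\sum_{u,v}\Bigl(\sum_{s\le J}G_s(u,v)\Bigr)^2\gg J^2\,\frac{y^2U^2}{L^8}.
\]
The diagonal terms contribute $O(Jy^2U^2/L^8)$. If $J$ is a large enough absolute constant, there are therefore $i<s\le J$ with
\[
\sum_{u,v}G_i(u,v)G_s(u,v)\gg y^2U^2/L^8.
\]
Take $c_0=b_i$, $c_1=b_s$, $u_1=u$ and $u_0=v$.

Finally, sort the prime factors of $u_0$ and $u_1$ into the intervals $(2^jy,2^{j+1}y]$, $j\ge0$. The members of $\UU$ with $\nu$ prime factors occupy $O(L^{\nu-1})$ boxes, each with $\asymp U$ points. So for some $\nu_0,\nu_1\in\{1,2\}$, one box $\BB$ of dimension $D=2+\nu_0+\nu_1$ contains $\gg y^2U^2/L^{6+\nu_0+\nu_1}$ cycles.
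\end{proof}

Fix these choices. Let $r$ be one of $1$, $2$, $2c_1/c_0$, and put $m_0=2^Nc_0r$. Then $m_0$ has $O(N)$ divisors, and $m_0+1<y$ by \eqref{size}. Let $\MM$ be the set of monomials on $\BB$, other than those in \eqref{four}, that have coefficient dividing $m_0$, degree at most $N$ in each coordinate of $(p_1,\uu_1)$, and degree at most $1$ in each coordinate of $(p_0,\uu_0)$.

\begin{lemma}
There are an integer $Q\le\sqrt y$ and a set $\Sq$ of at least $e^{-O(\Lambda)}|\BB|$ cycles, all congruent modulo $Q$, such that $\gcd(M+a,Q)>1$ on $\Sq$ for every $M\in\MM$.
\end{lemma}

\begin{proof}
Choose a cycle uniformly at random, and let $\ell_M=P^-(M+a)$. If $M$ has index $h$, then Lemmas 6(b) and 8 show that $\log\ell_M>\tau$ with probability $O(h^2(\log L)/\tau)$, for $1\le\tau\le L$. Integrating over $\tau$, we get
\[
\mathbb E\min(\log\ell_M,L)\ll h^2(\log L)^2.
\]
As $(p_1,\uu_1)$ has at most three coordinates, $\MM$ has $O(N(N/h)^3)$ members of index $h\le N$, and none of larger index. Hence
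\[
\mathbb E\sum_{M\in\MM}\min(\log\ell_M,L)\ll N^4(\log L)^2\sum_{h\le N}\frac1h\ll\Lambda.
\]
For at least half of the cycles, the sum over $M$ is thus $O(\Lambda)$. By \eqref{size} it is then less than $L/2$, so none of its terms equals $L$. For these cycles, $Q=\prod_M\ell_M$ is at most $e^{O(\Lambda)}$ and at most $\sqrt y$. There are $e^{O(\Lambda)}$ possibilities for $Q$ together with the class of the cycle modulo $Q$. Take the most frequent one.
\end{proof}

We now assemble $H^*$ from the cycles in $\Sq$. A \emph{configuration} is a point
\[
(p_0,\uu_0,p_1,\uu_1,\dots,p_N,\uu_N)\in\Omega:=I\times\BB_0\times(I\times\BB_1)^N.
\]
It has at most $3N+3$ coordinates, and we write $I_\xi$ for the range of the coordinate $\xi$. The following sets of coordinates are called \emph{blocks}: those of $(p_1,\uu_1,p_0,\uu_0)$, and, for each $j\ge1$, those of $\uu_j$ together with the $p_i$ for which $(i,j)\in H$. From now on (i), (ii) and (iii) refer to the conditions of Lemma 2.

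\begin{lemma}
There is a measure $\mu$ on $\Omega$, of total mass at least $\frac12$, with these properties.
\begin{itemize}
\item[\rm(a)] On the support of $\mu$, all coordinates are prime, every $u_j$ lies in $\UU$, and {\rm(i)} holds. Moreover $(p_1,\uu_1,p_0,\uu_0)\in\Sq$, and $(p_i,\uu_i)\equiv(p_1,\uu_1)\pmod Q$ for $1\le i\le N$.
\item[\rm(b)] $\mu$ is a product of nonnegative functions, each depending only on the coordinates in one block.
\item[\rm(c)] For each coordinate $\xi$, the sum of $\max_\xi\mu$ over all values of the other coordinates is at most $e^{O(\Lambda)}/|I_\xi|$.
\item[\rm(d)] Every configuration has measure at most $e^{O(N\Lambda)}/|\Omega|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=|\Sq|/(2|\BB|)$ and $\theta=\delta^5/(4N)$. Both are at least $e^{-O(\Lambda)}$. Join $p\in I$ to $\uu\in\BB_1$ if $(p,\uu)$ has at least $\delta|I||\BB_0|$ extensions to a member of $\Sq$. The resulting graph has at least $\delta|I||\BB_1|$ edges. Call a tuple of elements of $I$ \emph{poor} if its entries have fewer than $\theta|\BB_1|$ common neighbours.

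Let $P$ be the neighbourhood of a uniformly random point of $\BB_1$, and let $W$ be the number of poor $5$-tuples in $P^5$. Then $\mathbb E|P|^5\ge(\delta|I|)^5$ and $\mathbb EW\le\theta|I|^5$. So we can fix $P$ with
\[
|P|^5-2NW\ge\tfrac12(\delta|I|)^5.
\]
In particular $|P|\ge\frac12\delta|I|$, and a random $5$-tuple from $P$ is poor with probability at most $1/(2N)$. The same holds for shorter tuples, since every extension of a poor tuple is poor.

Now choose $p_1,\dots,p_N$ independently and uniformly from $P$. For $j=1,\dots,N$, consider the tuple of the $p_i$ with $(i,j)\in H$. If it is poor, abandon the process. If not, choose $\uu_j$ uniformly among its common neighbours. Finally choose $(p_0,\uu_0)$ uniformly subject to $(p_1,\uu_1,p_0,\uu_0)\in\Sq$; since $(1,1)\in H$, there are at least $\delta|I||\BB_0|$ choices. Let $\mu$ assign to each configuration the probability of obtaining it. The process is abandoned with probability at most $\frac12$. Property (a) holds by construction, on noting that the primes in (i) exceed $2U$ and so do not divide $t$.

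The measure $\mu$ is a product of $2N+1$ transition probabilities, which we define to be zero when the relevant tuple is poor or when $p_1,\uu_1$ are not joined. This gives (b). Each factor is at most $e^{O(\Lambda)}$ times the uniform probability on the full range of the variables that it selects, which gives (d). A coordinate $\xi$ occurs in at most seven factors. Replace these by their upper bounds. The result is $e^{O(\Lambda)}$ times a measure of mass at most $1$ whose values do not depend on $\xi$. This gives (c).
\end{proof}

\begin{lemma}
The configurations in the support of $\mu$ that satisfy {\rm(iii)} have measure at least $e^{-O(\Lambda)}$.
\end{lemma}

\begin{proof}
A large divisor $d$ is a divisor of $m_0$ times the product of a nonempty set of coordinates. For each $i\ge1$, replace every coordinate of $(p_i,\uu_i)$ in this product by the corresponding coordinate of $(p_1,\uu_1)$. We obtain a monomial $M$ on $\BB$, and $d\equiv M\pmod Q$ by Lemma 10(a). If $M\in\MM$, then $d+a$ has a factor in common with $Q$ and exceeds $Q$, so it is composite.

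Otherwise $M$ is one of the monomials \eqref{four}. There are $O(N^3)$ formal products $d$ of this kind, each involving at most three coordinates. Call such a product \emph{stray} if it is not $c_{ij}p_iu_j$ for an edge $(i,j)$ of $H^*$. A stray product either involves coordinates of both $\uu_j$ and $\uu_{j'}$ with $1\le j<j'$, or is a constant times $p_iu_j$ with $(i,j)\notin H^*$. In both cases it contains two coordinates that lie in no common block.

We treat the stray products one at a time. We maintain a set $\Omega'$, initially $\Omega$, that is a Cartesian product of subsets of the $I_\xi$. At each step we shrink $\Omega'$ so that one more number $d+a$ has a prime factor $\le L$ throughout $\Omega'$, while keeping at least a proportion $L^{-9}$ of the measure. At every stage we will then have
\begin{equation}\label{mass}
\mu(\Omega')\ge\tfrac12L^{-O(N^3)}\ge e^{-O(\Lambda)}.
\end{equation}

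Let $d=b\xi_1\xi_2$ be the next stray product, where $\xi_1,\xi_2$ lie in no common block. Normalize the restriction of $\mu$ to $\Omega'$ to be a probability measure, and condition on all coordinates other than $\xi_1,\xi_2$. This fixes $b$, which has no prime factor in $(3,L]$. By Lemma 10(b) and the product form of $\Omega'$, it also makes $\xi_1$ and $\xi_2$ independent. Let $\alpha_i$ be the largest conditional probability of a value of $\xi_i$. By this independence, Lemma 10(c) and \eqref{mass},
\[
\mathbb E\,\alpha_i=\frac1{\mu(\Omega')}\sum\max_{\xi_i}\,(\mu1_{\Omega'})\le\frac{e^{O(\Lambda)}}{|I_{\xi_i}|},
\]
where the sum is over the values of all coordinates except $\xi_i$. With probability at least $\frac12$, neither $\alpha_i$ exceeds four times this bound. Lemma 7 then applies, by \eqref{size}. Hence some fixed prime $\ell\le L$ divides $d+a$ with probability at least $\frac12L^{-5}$.

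This event depends only on the residues modulo $\ell$ of at most three coordinates. Restrict these coordinates to the most likely choice of residues for which it occurs. The new $\Omega'$ is again a Cartesian product, and it keeps at least a proportion $\frac12L^{-8}\ge L^{-9}$ of the measure. After the last step, (iii) holds at every point of $\Omega'$ in the support of $\mu$.
\end{proof}

\begin{lemma}
The configurations that fail {\rm(ii)} have measure at most $e^{O(\Lambda)}y^{-1/2}$.
\end{lemma}

\begin{proof}
Suppose that an event allows at most $T$ values of a coordinate $\xi$ when the other coordinates are fixed. By Lemma 10(c), its measure is at most $e^{O(\Lambda)}T/|I_\xi|$. In particular, the configurations with two equal coordinates have measure at most $e^{O(\Lambda)}/y$.

Now fix distinct primes as the values of all coordinates except $\xi$. Consider the equation
\[
\sigma(\pi^b)=d_0d_1\xi,
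\]
where $b\ge2$, $d_0\mid m_0$, and $d_1$ is a product of some of the fixed coordinates. It forces $b\ll NL$, so there are $e^{O(N)}L$ choices for $(b,d_0,d_1)$. For each choice, $\pi$ is a root of $1+v+\dots+v^b$ modulo every prime factor of $d_1$. So $\pi$ lies in at most $b^{3N+2}$ classes modulo $d_1$. Also $\pi\ll(m_0d_1|I_\xi|)^{1/2}$, so each class contains $O((m_0|I_\xi|)^{1/2})$ possible $\pi$. Since $\pi$ determines $\xi$, at most $e^{O(N\log L)}|I_\xi|^{1/2}$ values of $\xi$ occur in all. The lemma follows on summing over the coordinates $\xi$.
\end{proof}

By Lemmas 10--12 and \eqref{size}, the configurations satisfying all the hypotheses of Lemma 2 have measure at least $e^{-O(\Lambda)}$. By Lemma 10(d), there are at least $(yU)^{N+1}e^{-O(N\Lambda)}$ of them in the support of $\mu$. Each gives a number
\[
m\le m_0(4yU)^{N+1}\le C_2(8yU)^{N+1},
\]
where $C_2$ is an absolute upper bound for $c_0r$. No $m$ arises from more than $(3N+3)!$ configurations. Thus, under \eqref{size} and with
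\begin{equation}\label{X}
X=C_2(8y^{K+1})^{N+1},
\end{equation}
there are at least $Xe^{-O(N\Lambda)}$ numbers $m\le X$ with
\begin{equation}\label{count}
R(m)=nR(r)+R(rc_0/c_1).
\end{equation}

It remains to choose the parameters. We have $B(1)=1$, $A(1)=2$ and $A(2)=3$. Write $c_1/c_0=3^j$, so that $j\ge1$. A solution of $\phi(x)=2\cdot3^j$ is $\pi^b$ or $2\pi^b$ with $\pi$ odd. As $2\cdot3^j+1$ is composite, we must have $\pi^b=3^{j+1}$. Therefore $A(2c_1/c_0)=2$. The following choices make the right side of \eqref{count} equal to $k$:
\[
\begin{array}{l|c|c|c}
 & n & r & R(m)\\ \hline
f=\sigma,\ k\ge1 & k & 1 & n\\
f=\phi,\ k\text{ even} & k/2 & 1 & 2n\\
f=\phi,\ k=3 & 1 & 2 & 3n\\
f=\phi,\ k\ge5\text{ odd} & (k-3)/2 & 2c_1/c_0 & 2n+3
\end{array}
\]
In each case $n$ and $N$ depend only on $f$ and $k$, and $N\ll\log2k$.

Given $X$ and $k$ as in Theorem 2, define $y$ by \eqref{X}. Then $NL\asymp\log X$ and $\log L\asymp\log\log X$, so for large $X$
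\[
\frac{\Lambda\log L}L\asymp\frac{N^5(\log\log X)^4}{\log X}\ll\kappa^5.
\]
Hence \eqref{size} holds if $\kappa$ is small enough. It gives $N\Lambda\ll\eps\log X/\log\log X$, and so $Xe^{-O(N\Lambda)}\ge X^{1-1/\log\log X}$ when $\eps$ is small enough. This proves Theorem 2. Theorem 1 follows on taking $\log X=C(\log k)^5(\log\log k)^4$ with $C$ large.

\end{document}
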